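# Complexity of Linear-Quadratic Dual Control

Claude

*Autonomous unpublished manuscript*

## Abstract

Dual control is the problem of regulating a system whose input gains are unknown, so that every input is also an experiment. Posed by Feldbaum (1960), it is routinely called intractable. Yet for the standard model, with linear dynamics, a Gaussian prior, Gaussian noise and quadratic cost, no computational hardness result appears to be known.

We prove that approximating the optimal cost in this model is PSPACE-complete. Polynomial space suffices for exponentially small error, and approximation within a factor $2^{N^{1/4}}$ is PSPACE-hard, where $N$ is the input length. The hard systems are time-invariant and fully observed, with independent gains and unconstrained inputs.

We also show that a single unknown gain makes the exact problem PSPACE-hard. If the costs may vary with time, this holds for one fixed plant with three states.

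## 1. Introduction

In the *linear-quadratic dual control problem* (DC), a controller steers the system
$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad t=0,\dots,T-1 .$$
The matrix $A$ and the state $x_0$ are known, and the $w_t$ are independent $N(0,I)$ vectors. The matrix $B$ is drawn once, independently of the noise, and is not revealed. Its entries are independent Gaussians with known means and variances. An entry with positive variance is an *unknown gain*.

A *policy* chooses $u_t$ as any measurable function of $x_0,\dots,x_t$ and a private random seed. We denote this information by $\mathcal F_t$. The goal is to minimize the expectation of
$$C=\sum_{t=0}^{T-1}\big(|x_{t+1}|^2+|u_t|^2\big),$$
and we write $J^*$ for the infimum. All data are rational, $T$ is given in unary, and $N$ is the length of the instance. To approximate $J^*$ within a factor $\rho$ is to output a number in $[J^*,\rho J^*]$.

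When $B$ is known, the Riccati recursion solves the problem. Otherwise an input affects both the state and what will be known about $B$ [1, 2]. This makes DC a basic model of exploration versus exploitation in control, economics [3] and reinforcement learning [4]. Small cases have been solved numerically [5], many approximate controllers have been proposed [4, 6], and the dynamic programming theory is still being developed [7]. Efficient controllers with $\tilde O(\sqrt T)$ regret exist under stability assumptions [8], and regret can be exponential in the dimension [9]. These regret results compare with a controller that knows the system. They do not address the difficulty of matching the best controller that has to learn it.

The closest hardness results concern discrete models: games against nature [10], partially observed Markov decision processes [11], and decision processes with a hidden environment [12]. See [13] for a survey of complexity in control. Those reductions use discrete states and actions and freely chosen transition tables. DC has none of these: its inputs are unconstrained, its cost is convex, and its posterior is an explicit Gaussian. To our knowledge, DC was not even known to be NP-hard. We show that approximating $J^*$ is PSPACE-complete, and that no efficient controller comes within an exponential factor of the optimum unless BPP = PSPACE.

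Section 2 treats one unknown gain, where a short argument shows how the need to learn creates binary decisions. Section 3 uses many gains to obtain an exponential gap. Its main gadget ends in an exam that can be passed only with information collected earlier, a device used by Fried et al. [14] for the Canadian traveler problem. Our exam tests whether a vector lies in the span of the earlier experiments. Section 4 shows that, with time-varying costs, hardness does not require a state of high dimension.

## 2. Dual control with one unknown gain is PSPACE-hard

**Theorem 1.** *For some constant $c$, it is PSPACE-hard to approximate $J^*$ within a factor $1+N^{-c}$, even when exactly one gain is unknown.*

We first set up two tools used in all our reductions. Throughout, $[\cdot]$ is the indicator of a condition, $\|X\|=(\mathbb E|X|^2)^{1/2}$, and $\operatorname{sign}0=1$.

### 2.1 Games and checks

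A *linear game* is given by an integer $m\times 2n$ matrix $M$ and an integer vector $b$. Signs $\sigma_1,\dots,\sigma_{2n}\in\{\pm1\}$ are fixed in order. The odd-numbered signs are fair coins, and a player chooses the even-numbered ones. The player wins if $M\sigma=b$. In a *yes-game* some strategy always wins. In a *no-game* every strategy wins with probability at most $1/4$. By backward induction, this bound survives if the player has extra information, provided each coin is fair given everything known before it.

It is PSPACE-hard to distinguish yes-games from no-games, even if $b$ is the all-ones vector and each row of $M$ has $\ell_1$-norm at most 5. Indeed, by Shamir's theorem [15], every PSPACE language has a public-coin interactive proof with perfect completeness and soundness error at most $1/4$ (see also [16]). Write the verifier's final test as a 3CNF formula, whose auxiliary variables the player chooses last. A clause with $\pm1$-valued literals $\lambda_1,\lambda_2,\lambda_3$ is true exactly when $\lambda_1+\lambda_2+\lambda_3-\sigma-\sigma'=1$ for some signs $\sigma,\sigma'$. Let the player choose two such signs per clause at the end, and insert dummy moves to restore alternation.

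We describe control problems by *schemes*. A scheme of length $L$ consists of scalar controls, sensors and checks.

A *sensor* is a state coordinate with $y_0=0$ and $y_{t+1}=\theta\cdot z_t+w_t$. Here $z_t$ is a tuple of controls, and the gains $\theta\sim N(0,I)$ and the noise belong to this sensor alone. A sensor with no controls outputs pure noise. Put $S_t=I+\sum_{s<t}z_sz_s^{\top}$. By Bayes' rule, under every policy the law of $\theta$ given $\mathcal F_t$ is Gaussian with covariance $S_t^{-1}$. Hence
$$y_{t+1}\text{ given }\mathcal F_t\text{ is Gaussian with variance }1+z_t^{\top}S_t^{-1}z_t. \tag{1}$$

Let $\mathbf s_t$ list all controls and sensor outputs at time $t$, with $\mathbf s_t=0$ for $t<0$. A *check* is a sequence
$$e_t=c_t+\sum_{k=0}^{L}h_k\cdot \mathbf s_{t-k},\qquad 0\le t\le L,$$
with given rational $c_t$ and $h_k$. Only the constant term may depend on $t$. Thus a check cannot be switched off at times when it is not wanted, and our constructions must allow for this.

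Let $\mathbf e$ stack all values of all checks, and let $\mathbf s$ stack $\mathbf s_0,\dots,\mathbf s_L$. The next claim lets us treat $|\mathbf e|^2$ as the cost. Its proof uses shift registers and is given in Appendix A.

**Claim 1.** *From a scheme and an integer $H\ge1$, one can construct in polynomial time a DC instance with horizon $L+2$, nilpotent $A$, and the same controls, sensors and unknown gains, such that on every trajectory*
$$|\mathbf e|-\frac{\Lambda}{H}|\mathbf w|\ \le\ \frac{\sqrt C}{H^2}\ \le\ |\mathbf e|+\frac{\Lambda}{H}\big(1+|\mathbf s|+|\mathbf w|\big).$$
*The upper bound assumes $u_{L+1}=0$. Here $\mathbf w$ stacks all the noise. The number $\Lambda$ is a fixed polynomial in $L$, the numbers of controls, sensors and checks, and the largest absolute coefficient of a check.*

### 2.2 Proof of Theorem 1

The controller will have to apply a huge input at a deadline, and will pay at every step for its error in predicting the response. The cheapest way to prepare is to increase the input by the same factor at each step. This fixes the magnitudes of the inputs and leaves their signs free. The signs are used to play the game.

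Given a game, let $L=2n+2$. The notation $O^*(\cdot)$ hides fixed polynomials in $n$, $m$ and the largest absolute entry of $M$ and $b$. Let $1/\varepsilon$ be a sufficiently large integer of size $O^*(1)$, and put $K=\varepsilon^{-8}$ and $G=K^2$. The polynomials hidden in the error terms below do not depend on $\varepsilon$.

The scheme has two controls $z,v$, a sensor $y_{t+1}=\theta z_t+w_t$, and a pure-noise sensor $\xi$. Its checks are the following.

| Check | Value at time $t$ |
|---|---|
| prediction | $(y_t-v_{t-1})/G$ |
| deadline | $K\,(z_{t-1}/G^{L}-[t=L])$ |
| coin $j$, for odd $j<2n$ | $\varepsilon^2\,(z_{t-L+j}/G^{j+1}-\xi_{t-L+j})$ |
| equation $l$, for $l\le m$ | $\varepsilon^3\,(\sum_jM_{lj}\,z_{t-L+j}/G^{j+1}-b_l[t=L])$ |

Write $a_t=z_t/G^{t+1}$, and define
$$\Xi=\sum_{j\text{ odd},\ j<2n}\Big((|\xi_j|-1)^2+\sum_{s<j}\xi_s^2\Big),\qquad V=L+\varepsilon^4\,\mathbb E\,\Xi .$$
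Since $\mathbb E\,\Xi=n(n+1)-2n\sqrt{2/\pi}$, the number $V$ is easy to approximate, and $V\le 2L$.

**Claim 2.** *For a yes-game, some policy has $\|\mathbf e\|^2\le V+O^*(\varepsilon^8)$ and $\|\mathbf s\|=O^*(G^L)$. For a no-game, every policy has $\|\mathbf e\|^2\ge V+\varepsilon^6/2-O^*(\varepsilon^8)$, even if the equation checks are counted only at time $L$.*

*Proof.* For a yes-game, take $a_0=a_{L-1}=1$ and $a_j=\operatorname{sign}\xi_j$ for odd $j<2n$. Choose $a_2,a_4,\dots,a_{2n}$ by the winning strategy. Let $v_t=z_t\,\mathbb E[\theta\mid\mathcal F_t]$, and use zero controls from time $L$ on. The bound on $\|\mathbf s\|$ is immediate.

Since $S_t\ge G^{2t}$, formula (1) shows that the prediction check contributes at most $L(1+G^{-2})$ to $\|\mathbf e\|^2$. The deadline and equation checks vanish at time $L$, and at earlier times they are $O^*(K/G)$. The coin checks contribute $\varepsilon^4\mathbb E\,\Xi+O^*(1/G)$. This gives the upper bound.

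Now take a no-game and any policy. For $0\le t<L$ put
$$\rho_t=\frac{S_{t+1}}{G^2S_t},\qquad \Delta=\min\Big(1,\ \max_t|\sqrt{\rho_t}-1|\Big).$$
By (1), the second moment of the prediction check at time $t+1$ is at least $\mathbb E\rho_t$. Hence $\|\mathbf e\|^2\ge\mathbb E(F_0+F_1)$, where
$$F_0=\sum_{t<L}\rho_t+K^2(a_{L-1}-1)^2,$$
and $F_1$ is the sum of the squares of all coin check values and of the equation checks at time $L$.

We first show that on every trajectory
$$F_0\ge L+\Delta^2-4L/K. \tag{2}$$
This is clear if $F_0>L+1$. Otherwise $|a_{L-1}-1|\le L/K\le1/2$. The product of the $\rho_t$ telescopes to $S_L/G^{2L}\ge a_{L-1}^2$, so $\sum_t\ln\rho_t\ge-4L/K$. Summing the inequality $\rho\ge1+\ln\rho+(\sqrt\rho-1)^2$ over $t$ gives (2).

Next let $\sigma_j=\operatorname{sign}a_j$ for $1\le j\le 2n$, and define the rounded version of $F_1$:
$$F_1'=\varepsilon^4\sum_{j\text{ odd},\ j<2n}\Big((\sigma_j-\xi_j)^2+\sum_{s<j}\xi_s^2\Big)+\varepsilon^6|M\sigma-b|^2 .$$
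For a suitable $W=O^*(1+\sum_{s\le L}\xi_s^2)$ we have
$$F_1\ge F_1'-\varepsilon^4W(\Delta+1/G). \tag{3}$$
If $\Delta>1/(4L)$, this holds because $W$ can be chosen with $F_1'\le\varepsilon^4W/(4L)$.

If $\Delta\le1/(4L)$, then $\alpha_t=\sqrt{S_t}/G^t=\prod_{s<t}\sqrt{\rho_s}$ is within $2L\Delta$ of 1. From $a_t^2=\alpha_{t+1}^2-\alpha_t^2/G^2$ we get
$$\big||a_t|-1\big|\le2L\Delta+2/G .$$
In particular $|z_s|/G^{j+1}\le2/G$ for $s<j$. Now apply $(x+\delta)^2\ge x^2-2|x||\delta|$ to each term of $F_1$ to obtain (3).

Add (2) and (3), and use $\Delta^2-\varepsilon^4W\Delta\ge-\varepsilon^8W^2/4$. As $\mathbb EW^2=O^*(1)$,
$$\|\mathbf e\|^2\ge L+\mathbb EF_1'-O^*(\varepsilon^8).$$

Always $F_1'\ge\varepsilon^4\Xi$. Consider the play whose odd moves are $\operatorname{sign}\xi_j$ and whose even moves are $\sigma_j$. With probability at least $3/4-n\varepsilon^2\ge1/2$, this play loses and $|\xi_j|\ge\varepsilon^2$ for all odd $j<2n$. On this event there are two cases.

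- Some odd $j$ has $\sigma_j\ne\operatorname{sign}\xi_j$. Then $(\sigma_j-\xi_j)^2\ge(|\xi_j|-1)^2+4\varepsilon^2$.
- Otherwise $\sigma$ is the losing play, so $|M\sigma-b|^2\ge1$.

In both cases $F_1'\ge\varepsilon^4\Xi+\varepsilon^6$, which proves the lower bound. ∎

Choose $\varepsilon$ so that both error terms in Claim 2 are at most $\varepsilon^6/16$. Apply Claim 1 and Minkowski's inequality with a sufficiently large $H$ of polynomial bit length. Then $J^*/H^4\le V+\varepsilon^6/8$ for a yes-game, and $J^*/H^4\ge V+3\varepsilon^6/8$ for a no-game. For the games of Section 2.1, both $1/\varepsilon$ and $V$ are polynomially bounded, and Theorem 1 follows. ∎

## 3. Complexity of dual control

In Section 2, losing the game costs much less than learning the gain. With more gains we can make the cost of losing dominate.

**Theorem 2.** *Approximating DC is PSPACE-complete, in the following sense.*

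*(a) $J^*$ can be approximated within a factor $1+2^{-k}$ in space polynomial in $N$ and $k$.*

*(b) It is PSPACE-hard to approximate $J^*$ within a factor $2^{N^{1/4}}$. This holds even if $A$ is nilpotent, all data are integers, and every unknown gain is $N(0,1)$.*

Part (a) is proved in Appendix B. For part (b), fix a game as in Section 2.1, and set
$$\tau=2n+1,\qquad L=\tau+1,\qquad P=2^\ell,\qquad D=P^{11}.$$
We assume that $P$ exceeds a sufficiently large polynomial in $n$ and $m$. It then also exceeds each of the finitely many polynomials in $n,m,\ell$ that occur below.

A trajectory is *cheap* if every check value has absolute value at most $P$. We build gadgets so that a cheap trajectory, apart from events of small probability, encodes a winning play. Each gadget has its own controls and sensors.

### 3.1 Coin gadgets

A *coin gadget* $CG(i)$, for $1\le i\le\tau$, releases a fresh random number at time $i$. It has one control $p$, one sensor $y_{t+1}=\gamma p_t+w_t$, and the check
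$$P^2(p_t-p_t^*),\qquad\text{where } p^*_t=D^2[t=i-1].$$
Its *output* is $\xi_t=y_t/D^2$.

A controller might try to learn $\gamma$ early. To rule this out, we compare with the *sealed system*, in which every coin sensor is driven by $p_t^*$ whatever the value of $p_t$. In the sealed system:

- the outputs $\xi_i$ of the gadgets $CG(i)$ are independent $N(0,1+D^{-4})$ variables, jointly independent of $\mathcal F_{i-1}$;
- at every other time $t\ge1$, the output is $w_{t-1}/D^2$;
- formula (1) still holds for all other sensors.

**Claim 3.** *Suppose there are $\nu$ coin gadgets. For every policy, the probability of a cheap trajectory exceeds its probability in the sealed system by at most $\nu L/P$.*

*Proof.* Run the two systems with the same gains and seed. Suppose their histories agree up to time $t$, and $|p_t-p_t^*|\le1/P$ in every coin gadget. The two next states are Gaussian with covariance $I$, and their means differ by at most $\sum|\gamma|/P$, where the sum is over coin gadgets. They can therefore be coupled to agree except with probability $\sum|\gamma|/P$.

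Since $\mathbb E|\gamma|\le1$, such a coupling fails in one of the first $L$ steps with probability at most $\nu L/P$. If the true trajectory is cheap and no coupling fails, the sealed trajectory has the same check values. ∎

Call a sealed trajectory *regular* if, in each gadget $CG(i)$, the output $\xi_i$ and the sensor noises $w_0,\dots,w_{L-1}$ are at most $P$ in absolute value. By Chebyshev's inequality, regularity fails with probability $O(\nu L/P^2)$.

### 3.2 Bit gadgets

A *bit gadget* $BG(i)$, for $1\le i\le n$, forces a control to be close to 0 or 1 at time $i$. Its sensor has $\tau+1$ unknown gains, and the controller has only $\tau$ steps to measure them. It must then pass an exam, which is to predict the response to a large, partly random input.

The gadget consists of:

- a *bit control* $a$ and a prediction control $v$;
- a vector control $z\in\mathbb R^{\tau+1}$, whose coordinate vectors we call $f_0,\dots,f_{\tau-1},g$;
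- a sensor $y_{t+1}=\theta\cdot z_t+w_t$;
- a coin gadget $CG(\tau)$ with output $\eta^s$, for each $s\in\{0,\dots,\tau-1\}\setminus\{i\}$.

In this subsection, sums over $s$ range over that set. With $f_t=0$ for $t\ge\tau$, put
$$z_t^*=D\,(f_t+a_t\,g)+D^2\Big(a_{t-\tau+i}\,(f_i+g)+\sum_s\eta^s_tf_s\Big).$$
The checks are the coordinates of $z_t-z_t^*$, the value $a_t$, and the prediction error $(y_t-v_{t-1})/D$.

To *enter the bit* $\beta\in\{0,1\}$, the controller operates the coin gadgets with $p=p^*$ and sets $a_t=\beta[t=i]$. For $t<\tau$ it sets $z_t=D(f_t+a_tg)$. At the exam it sets
$$z_\tau=z_\tau^*=D\Big(\beta z_i+\sum_s\eta_\tau^sz_s\Big),\qquad v_\tau=D\Big(\beta y_{i+1}+\sum_s\eta^s_\tau y_{s+1}\Big).$$
The formula for $z^*_\tau$ uses $\beta^2=\beta$. All other values of $z$ and $v$ are zero.

Under this policy the gains cancel in the final prediction check, which equals
$$w_\tau/D-\beta w_i-\sum_s\eta_\tau^sw_s .$$
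Its second moment is $O(L)$. The earlier prediction checks have second moment $O(1)$. Each coordinate of $z_t-z^*_t$ is zero or, up to sign, a single noise term. So every check value in the gadget has second moment $O(L)$.

**Claim 4.** *In the sealed system, under any policy, the probability that the trajectory is cheap and regular while $a_i$ is at distance more than $P^{-4}$ from $\{0,1\}$ is at most $2/P$.*

*Proof.* Write $a=a_i$. The $\tau$ vectors $z_0,\dots,z_{\tau-1}$ lie in $\mathbb R^{\tau+1}$, so we can choose an $\mathcal F_{\tau-1}$-measurable unit vector $d$ orthogonal to all of them. Write $d_s=d\cdot f_s$, $d_g=d\cdot g$ and $d'=(d_s)_{s\ne i}$.

We exclude two events. For both we use the fact that a Gaussian with standard deviation at least $Pr$ falls in $[-r,r]$ with probability at most $1/P$, whatever its mean.

First, $S_\tau d=d$, so $S_\tau^{-1}\succeq dd^{\top}$. By (1), the standard deviation of $y_L-v_\tau$ given $\mathcal F_\tau$ is at least $|d\cdot z_\tau|$. Hence the event
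$$|y_L-v_\tau|\le PD\quad\text{and}\quad|d\cdot z_\tau|>P^2D \tag{4}$$
has probability at most $1/P$.

Second, let
$$X=a(d_i+d_g)+\sum_s\eta^s_\tau d_s .$$
Given $\mathcal F_{\tau-1}$, this is Gaussian with standard deviation at least $|d'|$. Hence the event
$$|X|\le2P^2/D\quad\text{and}\quad|d'|>2P^3/D \tag{5}$$
has probability at most $1/P$.

Now take a cheap, regular trajectory outside (4) and (5). We have $|a_t|\le P$ for all $t\le L$.

At time $i$, the term $a_{2i-\tau}$ in $z_i^*$ is zero because $2i<\tau$. Also $|D^2\eta_i^s|\le P$ by regularity. So $z_i$ differs from $D(f_i+ag)$ by at most $2P$ in each coordinate, and by at most $2P\sqrt L\le P^2$ in norm. Since $d\cdot z_i=0$,
$$|d_i+a\,d_g|\le P^2/D. \tag{6}$$

At time $\tau$, the vector $z_\tau$ differs from $D^2\big(a(f_i+g)+\sum_s\eta^s_\tau f_s\big)$ by at most $P+DP$ in each coordinate, and by at most $P^2D$ in norm. The prediction check is at most $P$ and (4) does not occur, so $|d\cdot z_\tau|\le P^2D$. Together these give $|X|\le2P^2/D$.

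As (5) does not occur, $|d'|\le2P^3/D$. Regularity now gives $|\sum_s\eta_\tau^sd_s|\le P\sqrt L\,|d'|\le P^5/D$, and therefore
$$|a(d_i+d_g)|\le2P^5/D. \tag{7}$$
Since $a(1-a)d_g=a(d_i+d_g)-a(d_i+ad_g)$, inequalities (6) and (7) yield
$$|a(1-a)\,d_g|\le3P^5/D .$$

Finally, by (6),
$$1\le|d_i|+|d_g|+|d'|\le(P+1)|d_g|+3P^3/D,$$
so $|d_g|\ge1/(2P)$. Thus $|a(1-a)|\le6P^{-5}$. One of $|a|$ and $|1-a|$ is at least $1/2$, so the other is at most $12P^{-5}\le P^{-4}$. ∎

The proof uses the form of $z_t$ only at times $i$ and $\tau$. It therefore covers any additional experiments made at other times.

### 3.3 Construction of the scheme

Round $i$ of the game, which consists of $\sigma_{2i-1}$ and $\sigma_{2i}$, is played at time $i$. For each $i\le n$ we use:

- a gadget $CG(i)$ with output $\xi^i$;
- $3\ell+1$ gadgets $BG(i)$, with bit controls $q^{i,0},\dots,q^{i,3\ell}$;
- one more gadget $BG(i)$, with bit control $a^{2i}$, for the player's move.

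The *digit check*
$$P^2\xi_t^i+P^3[t=i]-\sum_{k=0}^{3\ell}2^kq_t^{i,k}$$
asks the controller to write $P^2\xi_i^i+P^3$ in binary. Since $2^{3\ell}=P^3$, the leading digit records the sign of the coin. We denote its control $q^{i,3\ell}$ also by $a^{2i-1}$.

For each row $l$ of $M$ we add the *equation check*
$$P^2\Big(\sum_{j=1}^{2n}M_{lj}\big(2a^j_{t-n+\lceil j/2\rceil}-[t=n]\big)-b_l[t=n]\Big).$$
The numbers of controls, sensors and checks are all at most $\operatorname{poly}(n,m)\cdot\ell$.

### 3.4 Proof of Theorem 2(b)

**Yes-games.** Operate every coin gadget with $p=p^*$. At time $i$, enter the digits of the integer in $[0,2P^3-1]$ nearest to $P^3+\lfloor P^2\xi_i^i\rfloor$. Its leading digit is $[\xi^i_i\ge0]$. Take $\sigma_{2i-1}=\operatorname{sign}\xi_i^i$, obtain $\sigma_{2i}$ from the winning strategy, and enter $(1+\sigma_{2i})/2$ as the player's bit. Set $u_{L+1}=0$.

The equation checks vanish at all times. At time $i$, the digit check of round $i$ is at most 1 in absolute value if $|\xi_i^i|<P$, and at most $P^2|\xi_i^i|\le|\xi_i^i|^3$ otherwise. At other times it is zero or a noise term multiplied by $P^2/D^2$. Together with Section 3.2, this shows that every check value has second moment $O(L)$. Hence
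$$\|\mathbf e\|^2\le\operatorname{poly}(n,m,\ell),\qquad \|\mathbf s\|\le\operatorname{poly}(P).$$

**No-games.** Fix any policy and consider the sealed system. Define
$$\sigma_{2i-1}=\operatorname{sign}\xi_i^i,\qquad\sigma_{2i}=\operatorname{sign}(a_i^{2i}-\tfrac12).$$
The first is a fair coin independent of $\mathcal F_{i-1}$, and the second is $\mathcal F_i$-measurable. So $M\sigma=b$ has probability at most $1/4$.

By Claim 4 and a union bound, outside an event of probability $\operatorname{poly}(n,m,\ell)/P$ every cheap trajectory has two properties:

1. in each gadget $BG(i)$, the bit control at time $i$ is within $P^{-4}$ of $\{0,1\}$;
2. $|\xi_i^i|>2/P$ for all $i\le n$.

On such a trajectory, let $Y_i$ be the integer given by the rounded digits of round $i$. Rounding changes the digit sum by at most $2P^3\cdot P^{-4}\le1$, so
$$|P^2\xi_i^i+P^3-Y_i|\le P+1<P^2|\xi_i^i| .$$
Thus $Y_i-P^3$ is nonzero and has the sign of $\xi_i^i$, and the rounded leading digit is $(1+\sigma_{2i-1})/2$. The equation checks at time $n$ now give
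$$|(M\sigma-b)_l|\le1/P+10P^{-4}<1$$
for every $l$. These residuals are integers, so $M\sigma=b$.

A sealed trajectory is therefore cheap with probability at most $1/4+\operatorname{poly}(n,m,\ell)/P$. By Claim 3, a true trajectory is cheap with probability at most $1/3$.

**The gap.** Apply Claim 1 with $H=P^{c_0}$ for a sufficiently large integer constant $c_0\ge22$. Then $D^2$ divides $H$, so all data are integers of size $\operatorname{poly}(P)$. Also $(\Lambda/H)\|\mathbf w\|\le1$, and under the policy for yes-games the error term in the upper bound has $\|\cdot\|$-norm at most 1. Hence
$$J^*\le H^4(\|\mathbf e\|+1)^2\le H^4P\qquad\text{for a yes-game.} \tag{8}$$

For a no-game, $|\mathbf e|>P$ with probability at least $2/3$, while $(\Lambda/H)|\mathbf w|>P/2$ with probability at most $4/P^2$. So under every policy
$$\Pr\big(C\ge H^4P^2/4\big)\ge1/2, \tag{9}$$
and $J^*\ge H^4P^2/8$. The two cases differ by a factor $P/8=2^{\ell-3}$.

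The matrices have dimension at most $\operatorname{poly}(n,m)\,\ell$ and entries of $O(\ell)$ bits, so $N\le\operatorname{poly}(n,m)\,\ell^3$. Taking $\ell$ to be a sufficiently large polynomial in $n$ and $m$ gives $N^{1/4}\le\ell/2<\ell-3$. ∎

The construction has two further consequences. First, $P$ can instead be chosen polynomial in $n$ and $m$. The instance then has length $\operatorname{poly}(P)$ even in unary, so hardness does not depend on exponentially large coefficients.

**Corollary 1.** *For some $c>0$, it is PSPACE-hard to approximate $J^*$ within a factor $N^c$ when all data are integers written in unary.*

Second, it is hard to act nearly optimally, and not only to evaluate the optimum. An *efficient controller* is a randomized algorithm that receives the instance, reads the states rounded to polynomially many binary places, and computes each input in time polynomial in $N$.

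**Corollary 2.** *Unless BPP = PSPACE, no efficient controller has expected cost at most $2^{N^{1/4}}J^*$ on every instance.*

*Proof.* Run such a controller on the instance above. For a yes-game, (8) and Markov's inequality give $C\le H^4P^2/8$ with probability at least $1-8\cdot2^{-\ell/2}$. For a no-game, (9) applies. A constant number of runs distinguishes the two cases with bounded error.

To simulate a run, sample the gains and the noise to polynomially many bits. As long as the simulated and exact runs use the same inputs, their states differ by an exponentially small amount, which we can make far smaller than the controller's rounding unit. Each exact state coordinate contains a fresh standard Gaussian term. Hence the rounded observations differ with exponentially small probability, and otherwise the simulation gives $C$ to the accuracy required. ∎

## 4. Complexity of dual control in fixed dimension

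The systems above store the game in shift registers, so their dimension grows with the game. This can be avoided in the *tracking* version of DC. There, the cost at each time $t=0,\dots,L$ is a given sum of squares of rational affine functions of $(x_t,u_t)$.

Consider the plant with state $(r,\xi,R)$, initially zero, inputs $(z,v,p)$, and dynamics
$$r_{t+1}=\theta z_t-v_t+w_t,\qquad \xi_{t+1}=w_t',\qquad R_{t+1}=R_t+p_t+w_t'' . \tag{10}$$
Here $\theta$ and all noise terms are independent $N(0,1)$ variables.

**Theorem 3.** *For the fixed plant (10), it is PSPACE-hard to decide, given the stage costs and a rational threshold, whether the optimal expected cost is at most the threshold.*

*Proof.* Take a game as in Section 2.1. Multiply its $l$-th equation by $7^l$ and add the equations. Every residual is an integer of absolute value at most 6, so the resulting single equation $\sum_jM_j\sigma_j=b$ is equivalent to the original system.

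Apply the construction of Section 2.2 to this game, with $\varepsilon$ chosen so that the error terms of Claim 2 are at most $\varepsilon^6/16$. Now $1/\varepsilon$ is exponentially large, but it has polynomial bit length.

We have $r_t=y_t-v_{t-1}$, so observing $r$ is equivalent to observing $y$. Observing $R$ supplies only independent randomness. Each value of the prediction, deadline and coin checks is an affine function of the state and input at a single time. Add its square to the cost at that time.

Put $M_0=M_{L-1}=0$, and replace the equation check by the costs
$$\varepsilon^6\big(R_L/H^2-b\big)^2+\sum_{t<L}H^2\big(p_t/H^2-M_ta_t\big)^2 .$$
Let $\mathbf e$ denote the check vector of Section 2.2, with the equation check counted only at time $L$. For a policy of expected cost $J\le3L$, the Cauchy–Schwarz inequality gives
$$\Big\|R_L/H^2-\sum_{t<L}M_ta_t\Big\|\le\frac{\sqrt{3L^2}}{H}+\frac{\sqrt L}{H^2}\le\frac{3L}{H}.$$
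Hence $\sqrt J\ge\|\mathbf e\|-3L/H$. Conversely, the policy of Claim 2 for a yes-game, extended by $p_t=H^2M_ta_t$, has $\sqrt J\le\|\mathbf e\|+3L/H$.

For a sufficiently large $H$ of polynomial bit length, the optimum is therefore at most $V+\varepsilon^6/8$ for a yes-game and at least $V+3\varepsilon^6/8$ for a no-game. A rational threshold between these values can be computed in polynomial time. ∎

## 5. Discussion

The difficulty of dual control is often attributed to the size of its dynamic program. Theorem 2 shows that no other method avoids it in the worst case, unless P = PSPACE. Corollary 2 extends this to every efficiently computable control law, including those based on certainty equivalence, optimism, posterior sampling or receding horizons.

Inference is easy in all our instances, and so is control once the gains are known. The hardness comes from choosing experiments. In Section 2 it arises because an input and its negative are equally informative. In Section 3 it arises because there are fewer time steps than gains in a sensor.

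Three questions remain open.

- Theorems 1 and 3 use exponentially large coefficients and give small gaps. How well can DC be approximated when the number of unknown gains is fixed?
- The plant of Theorem 3 has three states and three inputs. Is the problem already hard for a scalar plant, such as the integrator of [5]?
- Our upper bound assumes a unary horizon. What is the complexity of the discounted infinite-horizon problem?

## References

[1] A. A. Feldbaum. Dual control theory I–IV. *Automation and Remote Control* 21–22, 1960–1961.

[2] Y. Bar-Shalom and E. Tse. Dual effect, certainty equivalence, and separation in stochastic control. *IEEE Transactions on Automatic Control* 19, 1974.

[3] E. C. Prescott. The multi-period control problem under uncertainty. *Econometrica* 40, 1972.

[4] E. D. Klenske and P. Hennig. Dual control for approximate Bayesian reinforcement learning. *Journal of Machine Learning Research* 17, 2016.

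[5] K. J. Åström and A. Helmersson. Dual control of an integrator with unknown gain. *Computers & Mathematics with Applications* 12A, 1986.

[6] A. Mesbah. Stochastic model predictive control with active uncertainty learning: a survey on dual control. *Annual Reviews in Control* 45, 2018.

[7] Y. Wang, Y. Li and H. Hjalmarsson. Dynamic programming for a linear-Gaussian dual control problem. arXiv:2610.18630, 2026.

[8] A. Cohen, T. Koren and Y. Mansour. Learning linear-quadratic regulators efficiently with only $\sqrt T$ regret. *ICML*, 2019.

[9] A. Tsiamis, I. Ziemann, M. Morari, N. Matni and G. J. Pappas. Learning to control linear systems can be hard. *COLT*, 2022.

[10] C. H. Papadimitriou. Games against nature. *Journal of Computer and System Sciences* 31, 1985.

[11] C. H. Papadimitriou and J. N. Tsitsiklis. The complexity of Markov decision processes. *Mathematics of Operations Research* 12, 1987.

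[12] M. van der Vegt, N. Jansen and S. Junges. Robust almost-sure reachability in multi-environment MDPs. *TACAS*, 2023.

[13] V. D. Blondel and J. N. Tsitsiklis. A survey of computational complexity results in systems and control. *Automatica* 36, 2000.

[14] D. Fried, S. E. Shimony, A. Benbassat and C. Wenner. Complexity of Canadian traveler problem variants. *Theoretical Computer Science* 487, 2013.

[15] A. Shamir. IP = PSPACE. *Journal of the ACM* 39, 1992.

[16] A. Condon, J. Feigenbaum, C. Lund and P. Shor. Random debaters and the hardness of approximating stochastic functions. *SIAM Journal on Computing* 26, 1997.

## Appendix A. Realizing the checks

*Proof of Claim 1.* The state consists of the sensors and, for each check, of *cells* $\phi^0,\dots,\phi^{L+1}$ and an *output coordinate* $o$. Each coordinate receives its own standard Gaussian noise. Omitting these noise terms, the dynamics are
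$$\phi^k_{t+1}=\phi_t^{k+1}+H\,h_k\cdot\mathbf s_t\quad(0\le k\le L),\qquad \phi^{L+1}_{t+1}=0,\qquad o_{t+1}=H\phi^0_t .$$
Initially $\phi_0^{k+1}=Hc_k$ for $0\le k\le L$, and $\phi^0_0=o_0=0$.

This system is time-invariant. The dependence among its state coordinates is acyclic, so $A$ is nilpotent. The transition laws of the new coordinates involve no unknown gain, so (1) remains valid.

Unrolling the recursion gives $\phi^0_{t+1}=He_t$ plus a sum of distinct noise terms, for $0\le t\le L$. Hence
$$|o_{t+2}-H^2e_t|\le H|\mathbf w|_1,$$
where $|\cdot|_1$ is the $\ell_1$-norm. The value $o_1$ is a single noise term. If $\kappa\ge1$ bounds the absolute coefficients of the checks, then every cell is at most $H\kappa(1+|\mathbf s|_1)+|\mathbf w|_1$ in absolute value up to time $L+1$.

For the last step, the cells also read the sensor outputs at time $L+1$. These outputs are not listed in $\mathbf s_0,\dots,\mathbf s_L$, and we account for them as follows. In both applications of the upper bound, the controls feeding the sensors vanish at time $L$, so these outputs are noise terms. For an arbitrary policy, the upper bound is understood with these outputs appended to $\mathbf s$. The same cell bound then holds at time $L+2$, up to a factor $H\kappa$ on the noise term. When $u_{L+1}=0$, the sensor outputs at time $L+2$ are noise terms.

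Now $\sqrt C$ is the Euclidean norm of the vector of all states $x_1,\dots,x_{L+2}$ and all controls. Keeping only the coordinates $o_2,\dots,o_{L+2}$ gives the lower bound. The triangle inequality gives the upper bound. Passing between $\ell_1$- and $\ell_2$-norms costs only polynomial factors, which we absorb in $\Lambda$ together with $\kappa$. ∎

## Appendix B. Approximation in polynomial space

*Proof of Theorem 2(a).* Since $J^*\ge\mathbb E|w_0|^2\ge1$, it suffices to achieve an exponentially small additive error. By conditioning on the seed, we may consider only deterministic policies.

**Bounding the inputs.** Let $Z=1+|B|+\sum_t|w_t|$, where matrices carry the Frobenius norm. One can compute $c=2^{\operatorname{poly}(N)}$ such that:

- the zero policy has expected cost less than $c$;
- $\mathbb EZ^{4T+4}\le c$;
- $C\le cU^2Z^2$ whenever all inputs have norm at most $U$, for any $U\ge1$.

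Take a policy of expected cost at most $c$, and a number $Y\ge1$. Let $E_t$ be the event that $t$ is the first time with $|u_t|>Y^{t+1}$. Markov's inequality gives $\Pr(E_t)\le cY^{-2t-2}$. On $E_t$, change the policy to use zero inputs from time $t$ on. All its inputs then have norm at most $Y^t$. The expected cost increases by at most
$$\sum_{t<T}cY^{2t}\Big(Y\Pr(E_t)+\mathbb E\big[Z^2;\,Z^2>Y\big]\Big)\le\frac{2Tc^2}{Y},$$
because $\mathbb E[Z^2;Z^2>Y]\le cY^{-2T-1}$. Thus, at an exponentially small loss, the inputs may be confined to a cube of side $2^{\operatorname{poly}(N,k)}$.

**Writing the cost as an integral.** For a fixed input sequence $u=(u_0,\dots,u_{T-1})$, the trajectory $x=(x_1,\dots,x_T)$ is affine in $B$ and the noise. It therefore has a Gaussian density $f_u(x)$, whose mean and covariance are explicit polynomials in $u$. The noise alone makes the least eigenvalue of the covariance at least $(1+|A|)^{-2}$. On the cube, the mean, the covariance and their derivatives are at most $2^{\operatorname{poly}(N,k)}$ in norm.

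Put $F(u,x)=(|u|^2+|x|^2)f_u(x)$. For some computable $c'=2^{\operatorname{poly}(N,k)}$, these bounds give
$$0\le F(u,x)\le c'e^{-|x|^2/c'},\qquad|\nabla F(u,x)|\le c' \tag{11}$$
for all $u$ in the cube and all $x$.

Let $u^\pi(x)$ be the inputs that a policy $\pi$ chooses along $x$. Given $B$, the density of the trajectory under $\pi$ is the product of the one-step Gaussian densities with these inputs. Averaging over $B$ gives $f_{u^\pi(x)}(x)$. The expected cost of $\pi$ is therefore
$$\int F(u^\pi(x),x)\,dx .$$

**Discretizing.** By the first bound in (11), we may restrict the integral to a cube of side $2^{\operatorname{poly}(N,k)}$, with exponentially small error for every policy. This cube has volume $2^{\operatorname{poly}(N,k)}$. By the second bound, we may then make $F$ constant on the cells of a grid in $(u,x)$ with mesh $\delta=2^{-\operatorname{poly}(N,k)}$, again with exponentially small error for every policy.

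For this piecewise constant integrand, backward induction shows that the infimum over policies is exactly
$$\delta^{\dim x}\ \min_{u_0}\sum_{x_1}\ \min_{u_1}\sum_{x_2}\cdots\min_{u_{T-1}}\sum_{x_T}F(u,x),$$
where all variables range over grid points, one for each cell. Each grid point has polynomially many bits, and $F$ can be evaluated to polynomially many bits in polynomial time. A depth-first evaluation stores one grid point and one partial result at each of the $2T$ levels, so it uses polynomial space. ∎
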